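\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Exa}[subsection]{Example}
\newtheorem{Para}[subsection]{}
\newcommand{\V}{\mathscr{V}}
\newcommand{\EF}{\mathrm{EF}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cop}[1]{#1\cdot_B C}

\begin{document}

\title{\large\textbf{The Mekler--Shelah conjecture on essentially free algebras\\ and categoricity for projective algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An algebra in a variety is \textit{essentially free} if its free product with some free algebra is free. Mekler and Shelah conjectured that, for a variety in a countable language, the class of cardinals in which there is an almost free, essentially free, non-free algebra is either empty or the class of all successor cardinals. We prove this conjecture in ZFC. More generally, we prove the same dichotomy for an arbitrary variety in the cardinals above the number $\mu$ of its terms. The proof rests on a non-additive form of the Eilenberg swindle, which shows that freeness of an essentially free algebra is detected by single elements. We deduce an analogue of Morley's categoricity theorem: if all projective algebras of one cardinality greater than $\mu$ are free, then so are those of every cardinality greater than $\mu$. We show that the bound $\mu$ cannot be lowered, even when algebras are measured by their number of generators.
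\end{abstract}

\section{Introduction}

In 1951, Higman \cite{Hig} exhibited a group of cardinality $\aleph_1$ that is not free although all its countable subgroups are free. The same phenomenon can be sought in any variety $\V$. An algebra of regular uncountable cardinality $\kappa$ is called \textit{almost free} if it is the union of a continuous chain of free subalgebras of smaller cardinality, and one asks for which $\kappa$ such an algebra can fail to be free. Singular cardinals are disposed of by Shelah's compactness theorem \cite{Sh:Sing}. The problem of determining the classes of cardinals that arise in this way is Question 7.9 in Shelah's list \cite{Sh:List}, and a general reference is \cite{EM:Book}.

The problem divides into two parts. An algebra $A$ is \textit{essentially free} if the free product $A*F$ is free for some free algebra $F$. For varieties in a countable language, Eklof and Mekler \cite{EM} showed that almost free algebras that are \textit{not} essentially free exist precisely when $\V$ satisfies their \textit{construction principle}. The remaining examples are of a different nature. Among abelian groups of exponent $6$, for instance, the group $(\mathbb Z/3)^{(\lambda^+)}\oplus(\mathbb Z/2)^{(\lambda)}$ is almost free and essentially free, but not free, for every infinite $\lambda$. The class $\EF(\V)$ of cardinalities of algebras with these three properties is the \textit{essentially free spectrum} of $\V$. In 1995, Mekler and Shelah \cite[\S 1]{MS:AF} conjectured that for every variety in a countable language, $\EF(\V)$ is either empty or the class of all successor cardinals.

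Here we prove this conjecture (\ref{cor:conj}). We place no restriction on the language. Writing $\mu$ for the cardinality of the free algebra on $\aleph_0$ generators, we show that a single non-free essentially free algebra of cardinality greater than $\mu$, almost free or not, gives rise to an almost free one in every successor cardinal greater than $\mu$ (\ref{thm:main}).

Our first step is a recognition principle (\ref{thm:recog}). Let $A$ be essentially free of uncountable rank $\kappa$, and present $A$ suitably as a free factor of the free algebra on a set $X$ of cardinality $\kappa$. Then $A$ is free if and only if every subset of $X$ of cardinality less than $\kappa$ can be enlarged, by \textit{one} element of $A$, to a part of a basis. Whether an element has this property is governed by the term that expresses it (\ref{lem:subst}). Non-freeness thus amounts to the omission of certain finite configurations, and this omission can be transferred from one cardinal to another (\ref{thm:transfer}).

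As a consequence we obtain an analogue of Morley's theorem \cite{Mor} for the projective algebras of any variety: if this class is categorical in one cardinal greater than $\mu$, then it is categorical in all such cardinals (\ref{thm:proj}). An appendix (\S\ref{sec:app}) shows that the bound $\mu$ is sharp in both theorems.

The closest earlier work is that of Mekler, Shelah, and Spinas \cite{MSS}. The conjecture was already known for varieties that fail the construction principle \cite{MS:L}. For a general variety in a countable language, \cite{MSS} shows that $\EF(\V)$ consists of successor cardinals, and that it contains all of them as soon as it contains one of the form $(\nu^{\aleph_0})^+$. The argument passes through a countable configuration, from which examples are built by free amalgamation. We retain this plan. In particular, the defective pairs of \ref{def:pair} and the algebras built from them are variants of the configuration and construction of \cite{MSS}, and \ref{prop:limit} reproves the exclusion of limit cardinals.

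A hypothesis on $\nu^{\aleph_0}$ allows one to find many copies of a single countable configuration by counting. However, it never applies to $\aleph_1$, to any cardinal at most $2^{\aleph_0}$, or to the successor of a cardinal of countable cofinality. It therefore leaves open, for example, whether $\EF(\V)$ can be $\{\aleph_1\}$. The recognition principle removes the need for such copies, since it suffices that each \textit{finite} part of the configuration recur, and this can be arranged in every cardinal greater than $\mu$ (\ref{prop:recur}).

The recognition principle itself has precursors in particular varieties, notably Bass's use of the Eilenberg swindle for big projective modules \cite{Bass} and Shchepin's characterization of the free Boolean algebras among the projective ones \cite{Shch,Kop}. Our closure arguments are of the kind introduced by Kaplansky \cite{Kap}. Categoricity transfer for projective modules over a ring was asked about by Mazari-Armida \cite[Question 4.2]{MA}. Trlifaj \cite{Trl} proved transfer to all cardinals exceeding both $\mu$ and the number of countably generated projective modules, a threshold that is at most $2^\mu$. See \cite{Zh} for related classes of modules, and \cite{PR} for categoricity questions about free algebras in general varieties. The proofs below do not depend on any of these results.

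\section{Background and notation}

\begin{Para}\label{par:var}
We work in ZFC with a variety $\V$ of single-sorted finitary algebras, equivalently the category of algebras of a Lawvere theory, and we suppose that some algebra has more than one element. We write $FX$ for the free algebra on a set $X$, $A*B$ for the coproduct in $\V$, and $\gen S$ for the subalgebra generated by a subset $S$. For $I\subseteq X$ we identify $FI$ with $\gen I\subseteq FX$, and this is a retract of $FX$ when $I\neq\emptyset$. Every element of $FX$ lies in $FI$ for some finite $I$. We put
$$\mu=|F\omega|.$$
Thus $\mu$ is the number of terms in a countably infinite set of variables, up to equivalence in $\V$. It is infinite, and it equals $\aleph_0$ when the language is countable. The \textbf{rank} of an algebra is the least cardinality of a generating set. For $\kappa>\mu$, an algebra has rank $\kappa$ if and only if it has cardinality $\kappa$. An algebra is \textbf{projective} if it is a retract of a free algebra.
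\end{Para}

\begin{Para}\label{par:bases}
Given a homomorphism $B\to C$, a family $(y_k)_{k\in K}$ in $C$ is a \textbf{basis of $C$ over $B$} if the induced homomorphism $B*FK\to C$ is an isomorphism. We then say that $C$ is \textbf{free over} $B$. In this case $B\to C$ is split monic unless $B$ is empty, and we treat it as an inclusion. If $C$ has more than one element, then the basis is \textit{irredundant}: no $y_k$ lies in the subalgebra generated by $B$ and the other members, since some endomorphism of $C$ fixes these and moves $y_k$. We therefore treat bases as subsets. A \textbf{partial basis} is a subset of a basis. When $B$ is not mentioned, it is the initial algebra $F\emptyset$. We shall use the following facts, in which $C$ has more than one element.
\begin{enumerate}
\item[(a)] If $Y$ is a basis of $C$ over $B$ and $Y_0\subseteq Y$, then $Y_0$ is a basis of $\gen{B\cup Y_0}$ over $B$, and $Y\setminus Y_0$ is a basis of $C$ over $\gen{B\cup Y_0}$. Conversely, given bases for the successive steps of a continuous well-ordered chain, their union is a basis of the union of the chain over its first member.
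\item[(b)] If every finite subset of $Y$ is a partial basis of $C$ over $B$, then $Y$ is a basis of $\gen{B\cup Y}$ over $B$.
\item[(c)] If $Y$ is a basis of $C$ over $B$, then its image in the pushout of $C$ along any homomorphism $B\to B'$ is a basis of that pushout over $B'$.
\item[(d)] If $C$ has infinite rank $\kappa$, then every basis of $C$ over $B$ has cardinality at most $\kappa$. If $X$ is infinite, then $FX$ has rank $|X|$ and all its bases have cardinality $|X|$.
\item[(e)] If $X$ and $Y$ are bases of $C$ over $B$ and $S\subseteq C$, then there are $X_0\subseteq X$ and $Y_0\subseteq Y$ of cardinality at most $|S|+\aleph_0$ with $S\subseteq\gen{B\cup X_0}=\gen{B\cup Y_0}$. Necessarily $S\cap X\subseteq X_0$ and $S\cap Y\subseteq Y_0$.
\end{enumerate}
Indeed, (a)--(c) follow from the universal properties and the fact that directed colimits in $\V$ are formed on underlying sets. Since each element of $C$ involves only finitely many members of a basis, irredundancy gives (d). For (e), enlarge subsets of $X$ and of $Y$ alternately, $\omega$ times.
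\end{Para}

\begin{Para}\label{par:copower}
Let $B\to C$ be a split monomorphism of nonempty algebras. For a nonempty set $S$, the \textbf{amalgamated copower} $\cop S$ is the coproduct of $S$ copies of $C$ in the category of algebras under $B$. It retracts onto $B$. For $\emptyset\ne S'\subseteq S$ the canonical map $\cop{S'}\to\cop S$ is split monic, and we treat it as an inclusion.

\textit{If $C$ is countably generated, $C\neq B$, $S$ is infinite, and $|V|\le|S|$, then $(\cop S)*FV$ has rank $|S|$.} The upper bound is clear. For the lower bound we may pass to the quotient $\cop S$. Any set of fewer than $|S|$ elements lies in $\cop{S'}$ for some proper subset $S'$ of $S$. Choose $s\in S\setminus S'$. The homomorphism $\cop S\to C$ given by the identity on the $s$-th copy and a retraction onto $B$ on the others is surjective, yet it maps $\cop{S'}$ into $B$.
\end{Para}

\begin{Para}\label{par:af}
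We follow the definitions of \cite[\S 1]{MS:AF}. For regular $\kappa>\mu$, an algebra of cardinality $\kappa$ is \textbf{almost free} if it is the union of a continuous increasing chain $(A_\alpha)_{\alpha<\kappa}$ of free subalgebras of cardinality less than $\kappa$. Singular cardinals are set aside in \cite{MS:AF} on account of \cite{Sh:Sing}. To include them, we call an algebra $A$ of singular cardinality $\kappa>\mu$ almost free if, for arbitrarily large $\nu<\kappa$, there is a closed unbounded family of subsets of $A$ of cardinality at most $\nu$ that consists of free subalgebras.
\end{Para}

\section{Essentially free algebras and their stabilizations}

\begin{Def}
Given a homomorphism $B\to C$, we say that $C$ is \textbf{stably free over} $B$ if $C*FW$ is free over $B$ for some set $W$. An algebra is \textbf{essentially free} if it is stably free over $F\emptyset$. The \textbf{essentially free spectrum} $\EF(\V)$ is the class of cardinals $\kappa>\mu$ for which there is an almost free, essentially free, non-free algebra of cardinality $\kappa$.
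\end{Def}

\begin{Exa}\leavevmode
\begin{description}
\item[1. Groups.] Subgroups of free groups are free, so every essentially free group is free.
\item[2. Modules.] By the Eilenberg swindle, a module is essentially free if and only if it is projective.
\item[3. Boolean algebras.] Every nontrivial countable Boolean algebra $A$ is essentially free, since $A*F\omega$ is countable and atomless, hence free.
\end{description}
\end{Exa}

\begin{Def}
Let $A$ be a nonempty essentially free algebra. A \textbf{stabilization} of $A$ is a triple $(E,X,W)$ consisting of an algebra $E\supseteq A$, an infinite basis $X$ of $E$, and a basis $W$ of $E$ over $A$. We identify $E$ with $FX$, and for $I\subseteq X$ we write
$$A_I=A\cap FI,\qquad W_I=W\cap FI.$$
We call $I$ \textbf{closed} if either $I=\emptyset$, or else $A_I\neq\emptyset$ and $FI=\gen{A_I\cup W_I}$. Note that $A_\emptyset=F\emptyset$.
\end{Def}

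\begin{Lem}\label{lem:closed}
Let $(E,X,W)$ be a stabilization of $A$.
\begin{enumerate}
\item Every $S\subseteq E$ is contained in $FI$ for some infinite closed $I$ with $|I|\le|S|+\aleph_0$.
\item If $I$ is closed, then $W_I$ is a basis of $FI$ over $A_I$, and $A_I$ has rank at most $|I|$. In particular, $E$ is free over $A_I$.
\item Any union $I=\bigcup_k I_k$ of closed sets is closed, and $A_I=\gen{\bigcup_k A_{I_k}}$.
\end{enumerate}
\end{Lem}
\begin{proof}
1. Choose an infinite $I_0\subseteq X$ such that $FI_0$ contains $S$ and an element of $A$. Given $I_n$, choose $S_n\subseteq A\cup W$ with $I_n\subseteq\gen{S_n}$, and then $I_{n+1}\supseteq I_n$ with $S_n\subseteq FI_{n+1}$. All these sets can be taken of cardinality at most $|S|+\aleph_0$, and $\bigcup_n I_n$ is closed.

2. We may suppose that $I\ne\emptyset$. For $a\in A_I$, let $e_a:E\to A$ be the retraction that sends all of $W$ to $a$. Since $FI=\gen{A_I\cup W_I}$, we have
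\begin{equation}\label{eq:ea}e_a(FI)=A_I,\end{equation}
which bounds the rank of $A_I$. If $r:E\to FI$ is a retraction, then $e_ar$ retracts $A$ onto $A_I$. Hence $A_I*FW_I\to A*FW_I$ is split monic, and so the canonical map $A_I*FW_I\to E$ is injective. Its image is $FI$. Finally, $E$ is free over $FI$ and therefore over $A_I$.

3. We may suppose that the family and its members are nonempty. The sets $A_{I_k}\cup W_{I_k}$ together generate $FI$, so $I$ is closed. Now apply \eqref{eq:ea} with $a$ in one of the $A_{I_k}$.
\end{proof}

\begin{Def}
Let $A$ be essentially free of infinite rank $\kappa$. A stabilization $(E,X,W)$ of $A$ is \textbf{standard} if $|X|=|X\cap W|=\kappa$. A subset $Z\subseteq A$ is \textbf{stably basic} if it is a partial basis of $A*FU$ for some set $U$.
\end{Def}

\begin{Lem}\label{lem:standard}
An essentially free algebra $A$ of infinite rank $\kappa$ has a standard stabilization. If $(E,X,W)$ is any such, then every stably basic subset of $A$ is a partial basis of $E$.
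\end{Lem}
\begin{proof}
Let $Z$ be stably basic, for example $Z=\emptyset$. There is a stabilization $(E',X',W')$ with $Z\subseteq X'$. By \ref{lem:closed} there is a closed $I\subseteq X'$ with $|I|\le\kappa$ and $A\subseteq FI$. Then $Z\subseteq I$, and $W'_I$ is a basis of $FI$ over $A$. For a new set $U$ of cardinality $\kappa$, the triple $(F(I\sqcup U),\,I\sqcup U,\,W'_I\sqcup U)$ is a standard stabilization whose basis contains $Z$. In every standard stabilization we have $|W|=\kappa$, by \ref{par:bases}(d), so $E\cong A*F\kappa\cong F(I\sqcup U)$ by isomorphisms fixing $A$.
\end{proof}

\section{Primitive elements}

In this section $X$ is an infinite set.

\begin{Def}
For $I\subseteq X$, an element of $FX$ is \textbf{primitive over} $I$ if it belongs to some basis of $FX$ over $FI$. By \ref{par:bases}(a), it is then primitive over every subset of $I$.
\end{Def}

\begin{Lem}\label{lem:large}
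If $I\subseteq X$ and $Z$ is a partial basis of $FX$ with $|Z|>|I|+\aleph_0$, then some element of $Z$ is primitive over $I$.
\end{Lem}
\begin{proof}
Extend $Z$ to a basis $Y$. By \ref{par:bases}(e) there are $X_0\subseteq X$ and $Y_0\subseteq Y$ of cardinality at most $|I|+\aleph_0$ with $I\subseteq X_0$ and $FX_0=\gen{Y_0}$. The set $Z\setminus Y_0$ is nonempty, and its elements are primitive over $X_0$.
\end{proof}

\begin{Lem}[\textbf{Substitution}]\label{lem:subst}
Let $t$ be a term, let $\bar x$ be a tuple of distinct elements of $I\subseteq X$, and let $\bar k$ be a tuple of distinct elements of $X\setminus I$. Suppose that $t(\bar x,\bar k)$ is primitive over $I$ in $FX$. Let $\emptyset\ne I'\subseteq X'$ with $X'\setminus I'$ infinite. Then $t(\bar b,\bar k')$ is primitive over $I'$ in $FX'$ for every tuple $\bar b$ in $FI'$ and every tuple $\bar k'$ of distinct elements of $X'\setminus I'$, of the same lengths as $\bar x$ and $\bar k$ respectively.
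\end{Lem}
\begin{proof}
By \ref{par:bases}(e) and (a) there is a countable $K\subseteq X\setminus I$ containing $\bar k$ such that $t(\bar x,\bar k)$ belongs to a basis of $FI*FK$ over $FI$. Since $I'\ne\emptyset$, there is a homomorphism $FI\to FI'$ sending $\bar x$ to $\bar b$. Pushing out along it, we find that $t(\bar b,\bar k)$ belongs to a basis of $FI'*FK$ over $FI'$. Identify $K$ with a subset of $X'\setminus I'$ by an injection sending $\bar k$ to $\bar k'$. Since $FX'$ is free over $F(I'\cup K)$, the result follows.
\end{proof}

\section{A recognition principle for free algebras}

\begin{Thm}\label{thm:recog}
Let $A$ be an essentially free algebra of uncountable rank $\kappa$, with a standard stabilization $(E,X,W)$. Then the following are equivalent:
\begin{enumerate}
\item $A$ is free.
\item For every cardinal $\lambda<\kappa$, $A$ has a stably basic subset of cardinality greater than $\lambda$.
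\item For every $I\subseteq X$ with $|I|<\kappa$, some element of $A$ is primitive over $I$.
\end{enumerate}
\end{Thm}

A basis of $A$ is stably basic, so 1 implies 2, and 2 implies 3 by \ref{lem:standard} and \ref{lem:large}. For the remaining implication we shall use automorphisms of $E$ to move the auxiliary generators $W$ into $A$, finitely many at a time. We assume 3 for the rest of this section.

\begin{Lem}\label{lem:move}
Let $S\subseteq A\cup W$ with $|S|<\kappa$, and let $w\in W\setminus S$. Then some automorphism of $E$ fixes $S$ pointwise and sends $w$ into $A$.
\end{Lem}
\begin{proof}
Choose $I\subseteq X$ with $|I|<\kappa$ and $S\subseteq FI$. Since the stabilization is standard, there is some $u\in(X\cap W)\setminus I$. Then $u\notin FI$, so $u\notin S$. Let $\tau$ be the automorphism of $E=A*FW$ that fixes $A$, interchanges $w$ and $u$, and fixes the rest of $W$. It fixes $S$ pointwise.

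By 3, some basis $Y$ of $E$ over $FI$ contains an element $a\in A$. Since $I\cup Y$ is a basis of $E$ and $|I|<\kappa$, we have $|Y|=\kappa=|X\setminus I|$. A bijection $X\setminus I\to Y$ sending $u$ to $a$ extends to an automorphism $\rho$ of $E$ fixing $FI$ pointwise. The composite $\rho\tau$ is as required.
\end{proof}

\begin{Prop}\label{prop:extend}
Let $B\subseteq A$ be a subalgebra of rank less than $\kappa$, let $P\subseteq A$ be a finite partial basis of $E$ over $B$, and let $D\subseteq A$ be finite. Then there is a finite partial basis $P'$ of $E$ over $B$ with $P\subseteq P'\subseteq A$ and $D\subseteq\gen{B\cup P'}$.
\end{Prop}
\begin{proof}
Extend $P$ to a basis of $E$ over $B$, and take a finite subset $Q\supseteq P$ of this basis with $D\subseteq\gen{B\cup Q}$. There are distinct $w_1,\dots,w_n\in W$ and a set $S\subseteq A$ of cardinality less than $\kappa$ such that $S$ contains $P\cup D$ and a generating set of $B$, and
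$$Q\subseteq\gen{S\cup\{w_1,\dots,w_n\}}.$$
Using \ref{lem:move}, choose automorphisms $\sigma_1,\dots,\sigma_n$ in turn so that $a_i=\sigma_i(w_i)$ lies in $A$ and $\sigma_i$ fixes
$$S\cup\{a_1,\dots,a_{i-1}\}\cup\{w_{i+1},\dots,w_n\}$$
pointwise. The composite $\sigma=\sigma_n\cdots\sigma_1$ fixes $S$ pointwise and sends each $w_i$ to $a_i$. Hence $P'=\sigma(Q)$ is contained in $A$. Since $\sigma$ is an automorphism fixing $B$, $P$, and $D$ pointwise, $P'$ is a partial basis of $E$ over $B$ with $P\subseteq P'$ and $D\subseteq\gen{B\cup P'}$.
\end{proof}

\begin{proof}[Proof of \ref{thm:recog}]
Let $I$ be closed with $|I|<\kappa$, and let $x\in X$. We claim that there is a closed set $I^+\supseteq I\cup\{x\}$ such that $I^+\setminus I$ is countable and $A_{I^+}$ is free over $B=A_I$.

By \ref{lem:closed}, $B$ has rank less than $\kappa$ and $P_0=\emptyset$ is a partial basis of $E$ over $B$. We construct finite partial bases $P_0\subseteq P_1\subseteq\cdots$ of $E$ over $B$, all contained in $A$. Given $P_n$, choose a countable closed set $J_n$ with $x\in J_n$ and $P_n\subseteq FJ_n$, and choose generators $c_{n,0},c_{n,1},\dots$ of $A_{J_n}$. Then use \ref{prop:extend} to choose $P_{n+1}$ so that $\gen{B\cup P_{n+1}}$ contains $c_{i,j}$ for all $i,j\le n$.

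Put $P=\bigcup_nP_n$ and $I^+=I\cup\bigcup_nJ_n$. By \ref{lem:closed}, $I^+$ is closed and $A_{I^+}$ is generated by $B$ and the elements $c_{i,j}$. Since $P\subseteq A_{I^+}$, it follows that $A_{I^+}=\gen{B\cup P}$. By \ref{par:bases}(b), $P$ is a basis of this algebra over $B$, proving the claim.

Now enumerate $X$ as $(x_\alpha)_{\alpha<\kappa}$. Put $I_0=\emptyset$, obtain $I_{\alpha+1}$ by applying the claim to $I_\alpha$ and $x_\alpha$, and take unions at limit ordinals. This is possible because each $I_\alpha$ is closed and $|I_\alpha|\le|\alpha|+\aleph_0<\kappa$. The algebras $A_{I_\alpha}$ form a continuous chain that begins with $F\emptyset$ and has union $A$, and each $A_{I_{\alpha+1}}$ is free over $A_{I_\alpha}$. Hence $A$ is free.
\end{proof}

\section{Recurrence of finite patterns}

Let $(E,X,W)$ be a stabilization of an algebra $A$.

\begin{Def}
A \textbf{pattern} over a set $I\subseteq X$ is a pair $p=(\bar t,\bar x)$, where $\bar t=\bar t(\bar u,\bar v)$ is a finite tuple of terms in two specified finite lists of variables, $\bar v$ is nonempty, and $\bar x$ is a tuple in $I$ of the same length as $\bar u$. A \textbf{realization} of $p$ is a tuple $\bar k$ of distinct elements of $X$ such that all entries of $\bar t(\bar x,\bar k)$ lie in $A$. We say that $I$ is \textbf{recurrent} if every pattern over $I$ that has a realization disjoint from $I$ has infinitely many pairwise disjoint realizations that are disjoint from $I$.
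\end{Def}

\begin{Prop}\label{prop:recur}
Every $H\subseteq X$ is contained in an infinite closed recurrent set $I$ with $|I|\le|H|+\mu$.
\end{Prop}
\begin{proof}
Put $\lambda=|H|+\mu$. For each pattern $p$ over $X$, fix a maximal set $R_p$ of pairwise disjoint realizations, and call $p$ \textit{rare} if $|R_p|\le\lambda$. We identify terms that are equivalent in $\V$, so that there are at most $\lambda$ patterns over any set of cardinality at most $\lambda$. By \ref{lem:closed} we can therefore choose infinite closed sets $H\subseteq I_0\subseteq I_1\subseteq\cdots$ of cardinality at most $\lambda$ such that $I_{n+1}$ contains all entries of all members of $R_p$ for every rare pattern $p$ over $I_n$. The union $I$ is closed, and $|I|\le\lambda$.

Let $p$ be a pattern over $I$ with a realization $\bar k$ disjoint from $I$. Then $p$ is a pattern over some $I_n$. If $p$ were rare, the nonempty tuple $\bar k$ would be disjoint from every member of $R_p$, contrary to maximality. Hence $|R_p|>\lambda$, whereas at most $\lambda$ members of $R_p$ meet $I$.
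\end{proof}

\section{Amalgamated copowers and transfer between cardinals}

\begin{Def}\label{def:pair}
A \textbf{stable pair} is a proper inclusion $B\subsetneq C$ of nonempty countably generated algebras such that $B*F\omega$ is free and $C*F\omega$ is free over $B$. The inclusion is then split monic. The pair is \textbf{defective} if $\cop\omega$ is not free over $B$. Given a stable pair and sets $S\ne\emptyset$ and $V$, we write
$$M(S,V)=(\cop S)*FV.$$
\end{Def}

\begin{Lem}\label{lem:M}
For any stable pair, $M(S,V)$ is free whenever $|V|\ge|S|+\aleph_0$. Consequently $M(S,V)$ is always essentially free, and $V$ is a stably basic subset of it.
\end{Lem}
\begin{proof}
The algebra $(\cop S)*F(S\times\omega)\cong S\cdot_B(C*F\omega)$ is free over $B$. Its coproduct with $F\omega$ is therefore free over $B*F\omega$, and so is free. This proves the first statement. The second follows by adjoining $|S|+\aleph_0$ further generators.
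\end{proof}

\begin{Lem}\label{lem:descent}
Let $B\to C$ be a split monomorphism of nonempty countably generated algebras. If $\cop S$ is free for some uncountable set $S$, then $\cop\omega$ is free over $B$.
\end{Lem}
\begin{proof}
We may suppose that $B\ne C$. Let $Z$ be a basis of $\cop S$. By enlarging countable subsets of $S$ and of $Z$ alternately, we see that each countable subset of $S$ lies in a countably infinite $S'\subseteq S$ for which $\cop{S'}$ is generated by its intersection with $Z$. Choose two such sets $S_0\subseteq S_1$ with $S_1\setminus S_0$ infinite. By \ref{par:bases}(a), $\cop{S_1}$ is free over $\cop{S_0}$. The pushout of this inclusion along a retraction $\cop{S_0}\to B$ is $B\to\cop{(S_1\setminus S_0)}$, so the result follows from \ref{par:bases}(c).
\end{proof}

\begin{Thm}\label{thm:transfer}
Suppose that some essentially free algebra $A$ of cardinality $\kappa>\mu$ is not free. Then there is a stable pair $B\subsetneq C$ such that, whenever $S$ is infinite and $|V|\le|S|$, every stably basic subset of $M(S,V)$ has cardinality at most $|V|+\aleph_0$. Any such pair is defective.
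\end{Thm}
\begin{proof}
Let $(E,X,W)$ be a standard stabilization of $A$. By \ref{thm:recog} there is a set $I\subseteq X$ with $|I|<\kappa$ such that
\begin{equation}\label{eq:omit}\text{no element of $A$ is primitive over $I$.}\end{equation}
This property passes to supersets of $I$. Since $\mu<\kappa$, we may therefore suppose by \ref{prop:recur} that $I$ is infinite, closed, and recurrent.

\textit{Construction of the pair.} Since $|FI|<\kappa$, there is some $c\in A\setminus FI$. Choose a countable closed set $J_0$ with $c\in FJ_0$. Applying \ref{lem:closed}(1) to the stabilization $(FI,I,W_I)$ of $A_I$, we obtain a countably infinite set $L$ with $J_0\cap I\subseteq L\subseteq I$ that is closed for this stabilization, and hence for $(E,X,W)$. Put
$$J=J_0\cup L,\qquad K=J\setminus L,\qquad B=A_L,\qquad C=A_J.$$
Then $J$ is closed, $K$ is disjoint from $I$, and $c\in C\setminus B$. By \ref{lem:closed}, $B$ and $C$ are countably generated and
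\begin{equation}\label{eq:split}FL=B*FW_L,\qquad FJ=C*FW_J.\end{equation}
The sets $W_L\subseteq W_J$ are countable by \ref{par:bases}(d). Hence $B*F\omega\cong FL*F\omega$ is free, and $C*F\omega\cong FJ*F\omega$ is free over $FL$ and thus over $B$. So $B\subsetneq C$ is a stable pair.

\textit{A stabilization of $M(S,V)$.} Let $S$ be infinite and $|V|\le|S|$, so that $M(S,V)$ has rank $|S|$ (\ref{par:copower}). Take a new set $U$ with $|U|=|S|$, and put
$$X'=L\sqcup(K\times S)\sqcup V\sqcup U.$$
For $s\in S$, let $\iota_s:FJ\to FX'$ fix $L$ and send each $k\in K$ to $(k,s)$. A homomorphism from $F(L\sqcup(K\times S))$ to an algebra $N$ is the same as an $S$-indexed family of homomorphisms $FJ\to N$ that agree on $FL$. By \eqref{eq:split}, this is the same as an $S$-indexed family of homomorphisms $C\to N$ that agree on $B$, together with maps $W_L\to N$ and $(W_J\setminus W_L)\times S\to N$. We may therefore identify $M(S,V)$ with the subalgebra of $FX'$ generated by $V$ and the $\iota_s(C)$, and then
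$$W'=W_L\;\cup\;\bigcup_{s\in S}\iota_s(W_J\setminus W_L)\;\cup\;U$$
is a basis of $FX'$ over $M(S,V)$. Thus $(FX',X',W')$ is a standard stabilization.

\textit{Absence of primitive elements.} Suppose that some $a\in M(S,V)$ is primitive over $L\cup V$ in $FX'$. Write
$$a=q\bigl(\bar y,\iota_{s_1}(\bar d),\dots,\iota_{s_n}(\bar d)\bigr),$$
where $q$ is a term, $\bar y$ is a tuple of distinct elements of $V$, the $s_i$ are distinct, and $\bar d$ is a finite tuple in $C$, which we may take to include $c$. Write $\bar d=\bar t(\bar l,\bar k)$ for tuples $\bar l$ and $\bar k$ of distinct elements of $L$ and $K$ respectively. The tuple $\bar k$ is nonempty since $c\notin FL$, and
$$a=q\bigl(\bar y,\bar t(\bar l,\iota_{s_1}\bar k),\dots,\bar t(\bar l,\iota_{s_n}\bar k)\bigr).$$
Now $(\bar t,\bar l)$ is a pattern over $I$, and $\bar k$ is a realization disjoint from $I$. By recurrence, this pattern has pairwise disjoint realizations $\bar k^1,\dots,\bar k^n$ in $X\setminus I$. Take any tuple $\bar b$ in $B$ of the same length as $\bar y$, and put
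$$a^*=q\bigl(\bar b,\bar t(\bar l,\bar k^1),\dots,\bar t(\bar l,\bar k^n)\bigr).$$
All arguments of $q$ here lie in $A$, so $a^*\in A$. But $a^*$ is obtained from $a$ by replacing the parameters $(\bar y,\bar l)$ with the elements $(\bar b,\bar l)$ of $FI$, and the distinct generators $\iota_{s_1}\bar k,\dots,\iota_{s_n}\bar k$ with distinct elements of the infinite set $X\setminus I$. By \ref{lem:subst}, $a^*$ is primitive over $I$ in $E$, contradicting \eqref{eq:omit}.

Hence no element of $M(S,V)$ is primitive over $L\cup V$. By \ref{lem:standard} and \ref{lem:large}, every stably basic subset of $M(S,V)$ has cardinality at most $|V|+\aleph_0$.

\textit{Defectiveness.} Suppose that a stable pair is not defective. By partitioning $\omega_1$ into countably infinite sets, we see that $M(\omega_1,\emptyset)=\cop{\omega_1}$ has a basis $Z$ over $B$. This basis is uncountable by \ref{par:copower}, and it is stably basic because $B*F\omega$ is free. So the pair does not have the stated property.
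\end{proof}

\section{Characterization theorem for the essentially free spectrum}

\begin{Prop}\label{prop:limit}
$\EF(\V)$ contains no limit cardinal.
\end{Prop}
\begin{proof}
Let $A$ be almost free and essentially free, of limit cardinality $\kappa>\mu$, with a standard stabilization $(E,X,W)$. Given $\lambda$ with $\mu\le\lambda<\kappa$, it suffices to find a closed $I$ such that $A_I$ is free and $|A_I|>\lambda$. Indeed, a basis of $A_I$ then has cardinality greater than $\lambda$, and it is stably basic in $A$ because $E$ is free over $A_I$. So $A$ is free by \ref{thm:recog}.

If $\kappa$ is regular, write $X$ as the union of a continuous chain $(I_\alpha)_{\alpha<\kappa}$ of closed sets of cardinality less than $\kappa$. The $A_{I_\alpha}$ form a continuous chain of sets of cardinality less than $\kappa$ with union $A$. They therefore agree, for a closed unbounded set of $\alpha$, with the members of a chain witnessing that $A$ is almost free. Since $\lambda^+<\kappa$, we have $|A_{I_\alpha}|>\lambda$ for all sufficiently large $\alpha$.

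If $\kappa$ is singular, take $\nu>\lambda$ as in \ref{par:af}. By \ref{lem:closed}, the $A_I$ with $I$ closed and $|I|\le\nu$ form a closed unbounded family among the subsets of $A$ of cardinality at most $\nu$. Hence one of them is free and contains a prescribed set of cardinality $\nu$.
\end{proof}

\begin{Thm}\label{thm:main}
For a variety $\V$, the following are equivalent:
\begin{enumerate}
\item $\EF(\V)$ is the class of all successor cardinals greater than $\mu$.
\item $\EF(\V)$ is nonempty.
\item Some essentially free algebra of cardinality greater than $\mu$ is not free.
\item For every $\aleph_\alpha>\mu$, there are at least $|\alpha+1|$ pairwise non-isomorphic essentially free algebras of cardinality $\aleph_\alpha$.
\item $\V$ has a defective stable pair.
\end{enumerate}
\end{Thm}
\begin{proof}
Clearly $1\Rightarrow2\Rightarrow3$. Also $4\Rightarrow3$, since $\alpha\ge1$ and there is only one free algebra of each cardinality greater than $\mu$, up to isomorphism. If $B\subsetneq C$ is defective, then $\cop{\mu^+}$ is essentially free (\ref{lem:M}), of cardinality $\mu^+$ (\ref{par:copower}), and not free (\ref{lem:descent}). So $5\Rightarrow3$.

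Now assume 3, and take the pair provided by \ref{thm:transfer}. It is defective, so 5 holds. For cardinals $\kappa>\mu$ and $\aleph_0\le\lambda\le\kappa$, the algebra $M(\kappa,\lambda)$ is essentially free and has cardinality $\kappa$. By \ref{lem:M} and \ref{thm:transfer}, the largest cardinality of a stably basic subset of it is exactly $\lambda$. This is an isomorphism invariant, so 4 holds.

Finally, let $\kappa=\lambda^+>\mu$. Then $M(\kappa,\lambda)$ is not free, since a basis would be a stably basic subset of cardinality $\kappa$. But it is the union of the continuous chain of subalgebras $M(1+\alpha,\lambda)$ $(\alpha<\kappa)$, which have cardinality $\lambda$ and are free by \ref{lem:M}. Hence $\kappa\in\EF(\V)$. Together with \ref{prop:limit}, this gives 1.
\end{proof}

\begin{Cor}[\textbf{The Mekler--Shelah conjecture}]\label{cor:conj}
The essentially free spectrum of a variety in a countable language is either empty or the class of all infinite successor cardinals. In the first case, every uncountable essentially free algebra is free.
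\end{Cor}
\begin{proof}
This is vacuous if no algebra has more than one element. Otherwise it is \ref{thm:main} with $\mu=\aleph_0$.
\end{proof}

\begin{Exa}\label{exa:pairs}\leavevmode
\begin{description}
\item[1. Modules.] Over a nonzero ring $R$, the stable pairs are the inclusions $B\subseteq B\oplus P$ with $B$ and $P$ countably generated projective and $P\ne0$. Such a pair is defective if and only if $P^{(\omega)}$ is not free. If $P^{(\omega)}$ is free, then $P$ is a generator. Conversely, if $P$ is a generator, then $P^{(\omega)}\cong R^{(\omega)}\oplus Q$ for a countably generated projective $Q$, and this is free by the Eilenberg swindle. Hence the spectrum is empty exactly when every nonzero countably generated projective module is a generator.
\item[2. Boolean algebras.] Let $B=2\times2$ and $C=2\times F1$. Then $C*F\omega\cong F\omega\times F\omega\cong B*F\omega$ under $B$, so this is a stable pair. It is defective, since $\cop\omega\cong2\times F\omega$ is not isomorphic under $B$ to any $FZ\times FZ$. Hence the spectrum consists of all infinite successor cardinals.
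\end{description}
\end{Exa}

\section{Categoricity theorem for projective algebras}

Since free algebras are projective, the class of projective algebras is categorical in a cardinal $\kappa>\mu$ if and only if all its members of cardinality $\kappa$ are free.

\begin{Prop}\label{prop:proj}
If every projective algebra of some fixed cardinality $\kappa>\mu$ is free, then every projective algebra is essentially free.
\end{Prop}
\begin{proof}
An empty algebra is free, so let $A$ be a nonempty projective algebra. Write $A$ as the image of an idempotent endomorphism $e$ of $FX$, with $X$ infinite. Call a nonempty set $I\subseteq X$ \textit{invariant} if $e(FI)\subseteq FI$, and then put $A^I=e(FI)$. Every finite subset of $X$ lies in a countable invariant set, and nonempty unions of invariant sets are invariant. If $I\cap J\ne\emptyset$, then $FI\cap FJ=F(I\cap J)$, as one sees by applying an endomorphism that fixes $I$ and sends $X\setminus I$ into $I\cap J$. So a nonempty intersection of two invariant sets is invariant.

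First let $L\subseteq J$ be countable invariant sets, and put $B=A^L$ and $C=A^J$. We claim that $C$ is stably free over $B$, and we may suppose that $B\ne C$. The inclusion $B\to C$ is split by the restriction of $er$, where $r:FJ\to FL$ is a retraction. By means of $e$, this inclusion is a retract of the arrow $FL\to FJ$. Hence $\cop\kappa$ is a retract of the free algebra $\kappa\cdot_{FL}FJ$. It has cardinality $\kappa$ by \ref{par:copower}, so it is free by hypothesis. By \ref{lem:descent}, $\cop\omega\cong B*FZ$ under $B$ for some set $Z$. Writing $*_B$ for the pushout under $B$, we obtain isomorphisms
$$C*FZ\;\cong\;C*_B(\cop\omega)\;\cong\;\cop\omega\;\cong\;B*FZ$$
under $B$, which prove the claim.

Next write $X=\bigcup_{\alpha<\theta}J_\alpha$, where the $J_\alpha$ are countable invariant sets with a common element, and put $I_\alpha=J_0\cup\bigcup_{\beta<\alpha}J_\beta$ for $\alpha\le\theta$. The algebra $FI_{\alpha+1}$ is the pushout of $FI_\alpha$ and $FJ_\alpha$ under $F(I_\alpha\cap J_\alpha)$. A retract of a pushout square is a pushout, so $A^{I_{\alpha+1}}$ is the pushout of $A^{I_\alpha}$ and $A^{J_\alpha}$ under $A^{I_\alpha\cap J_\alpha}$. By the claim and \ref{par:bases}(c), there is a set $U_\alpha$ such that $A^{I_{\alpha+1}}*FU_\alpha$ is free over $A^{I_\alpha}$. The algebras
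$$E_\alpha=A^{I_\alpha}*F\Bigl(\coprod_{\beta<\alpha}U_\beta\Bigr)\qquad(\alpha\le\theta)$$
thus form a chain in which $E_{\alpha+1}$ is free over $E_\alpha$. The chain is continuous because coproducts commute with colimits. Hence $E_\theta$ is free over $E_0=A^{J_0}$. Finally, $A^{J_0}*F\kappa$ is projective of cardinality $\kappa$, and so is free. Therefore $E_\theta*F\kappa$ is free, and this is the coproduct of $A$ with a free algebra.
\end{proof}

\begin{Thm}\label{thm:proj}
For a variety $\V$, the following are equivalent:
\begin{enumerate}
\item The class of projective algebras is categorical in some cardinal greater than $\mu$.
\item The class of projective algebras is categorical in every cardinal greater than $\mu$.
\item Every projective algebra is essentially free, and $\EF(\V)$ is empty.
\end{enumerate}
\end{Thm}
\begin{proof}
Clearly $2\Rightarrow1$. Assume 1. By \ref{prop:proj}, every projective algebra is essentially free. Essentially free algebras are projective, so condition 4 of \ref{thm:main} fails, and hence $\EF(\V)$ is empty. Thus $1\Rightarrow3$. If 3 holds, then condition 3 of \ref{thm:main} fails, so every projective algebra of cardinality greater than $\mu$ is free.
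\end{proof}

\begin{Cor}\label{cor:modules}
Let $R$ be a nonzero ring. The projective $R$-modules are categorical in some cardinal greater than $|R|+\aleph_0$ if and only if they are categorical in all such cardinals, if and only if every nonzero countably generated projective $R$-module is a generator.
\end{Cor}
\begin{proof}
Combine \ref{thm:proj} with \ref{exa:pairs}.
\end{proof}

\section{Appendix: Algebras of rank at most $\mu$}\label{sec:app}

The recognition principle \ref{thm:recog} holds in every uncountable rank, whatever the size of the language. One might therefore hope that \ref{thm:main} and \ref{thm:proj} extend to all uncountable cardinals once cardinality is replaced by rank. We show here that they do not extend to any cardinal $\kappa\le\mu$. The example uses a characteristic class on a product of spheres, a device familiar from the work of Dixmier and Douady \cite{DD}.

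\begin{Prop}
For every infinite cardinal $\mu$ there is a commutative ring $R$ of cardinality $\mu$ with the following properties.
\begin{enumerate}
\item Every projective $R$-module of rank greater than $\mu$ is free.
\item For every infinite $\kappa\le\mu$ there is a non-free projective $R$-module of rank $\kappa$. If $\kappa=\lambda^+$, it can be chosen to be the union of a continuous chain of free submodules of rank $\lambda$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let
$$R=\mathbb Q[x_\alpha,y_\alpha:\alpha<\mu]\,/\,(x_\alpha^2+y_\alpha^2-1:\alpha<\mu).$$
This is an integral domain, since $R\otimes_{\mathbb Q}\mathbb Q(i)$ is the ring of Laurent polynomials in the elements $x_\alpha+iy_\alpha$.

1. Let $P$ be a projective module with a dual basis $(p_k,f_k)$, and let $0\ne p\in P$. The set $K$ of indices $k$ with $f_k(p)\ne0$ is finite and nonempty, and the matrix $N=(f_l(p_k))_{l,k\in K}$ fixes the nonzero vector $(f_k(p))_{k\in K}$. Hence $\det(1-N)=0$. Expanding this determinant shows that $1$ lies in the trace ideal of $P$, so $P$ is a generator. Now apply \ref{cor:modules}.

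2. Let $L_\alpha\subseteq R^2$ be the image of the idempotent matrix
$$\frac12\begin{pmatrix}1+x_\alpha&y_\alpha\\ y_\alpha&1-x_\alpha\end{pmatrix},$$
and put $P_S=\bigoplus_{\alpha\in S}L_\alpha$ for $S\subseteq\mu$. We claim that $P_S$ is not free when $S\ne\emptyset$. Otherwise some linear form would take the value $1$ on an element $m$, which lies in $P_K$ for some finite nonempty $K\subseteq S$. Since $P_K$ is a direct summand of $(R^2)^K$, the coordinates of $m$ would generate the unit ideal. Evaluate $m$ at the real points for which $(x_\alpha,y_\alpha)$ ranges over the circle $S^1$ for $\alpha\in K$ and equals $(1,0)$ for $\alpha\notin K$. This gives a nowhere vanishing continuous section of the external direct sum of $|K|$ M\"obius line bundles over $(S^1)^K$. But the top Stiefel--Whitney class of this bundle is the product of the $|K|$ standard generators of $H^1((S^1)^K;\mathbb Z/2)$, which is nonzero. So there is no such section \cite[\S 4]{MiSt}, and the claim is proved.

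In particular, $P_\kappa$ is a non-free projective module of rank $\kappa$. If $\kappa=\lambda^+$, consider $R^{(\lambda)}\oplus P_\kappa$. It is the union of the continuous chain of submodules $R^{(\lambda)}\oplus P_\alpha$ $(\alpha<\kappa)$, which are free of rank $\lambda$ by the Eilenberg swindle. Suppose that it had a basis $Z$. By enlarging subsets of $Z$ and of $\kappa$ alternately, we would find $S\subseteq\kappa$ of cardinality $\lambda$ such that $R^{(\lambda)}\oplus P_S$ is generated by a subset of $Z$. The quotient $P_{\kappa\setminus S}$ would then be free, contrary to the claim.
\end{proof}

\end{document}
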